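# A Short Proof of the Gao–Shi–Fang Constructions of Optimal $(r,\delta)$-LRCs via Algebraic Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Shi and Fang (arXiv:2509.00302) constructed long optimal $(r,\delta)$-locally repairable codes from elliptic, hyperelliptic and superelliptic function fields. We give a shorter proof of their construction theorems, with no loss in any parameter. We first show that a single repair group determines the dimension of the code, which removes the valuation computations from their frameworks. Next, we obtain the elliptic constructions by counting in a finite abelian group. We then derive the genus-two construction from the fact that a function of small degree on a hyperelliptic curve is invariant under the involution. The same arguments give elliptic constructions with $r\ge3$ and $\delta\ge4$, and optimal $(r,g+1)$-LRCs from automorphism groups in genus $g\geq 2$. Finally, we recover the superelliptic families from the same framework.

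## I. Introduction

Locally repairable codes (LRCs) allow a distributed storage system to restore lost symbols by reading only a few others [1], [2]. Let $r\ge1$ and $\delta\ge2$. A linear code is an *$(r,\delta)$-LRC* if each coordinate belongs to a *repair group*, that is, a set of at most $r+\delta-1$ coordinates on which the restricted code has minimum distance at least $\delta$.

### A. Some Known Results on Optimal $(r,\delta)$-LRCs

Prakash *et al.* [2] proved that an $(r,\delta)$-LRC with parameters $[n,k,d]_q$ satisfies

$$d\le n-k+1-(\lceil k/r\rceil-1)(\delta-1).\tag{1}$$

The code is *optimal* when equality holds. Throughout the paper we put $\nu=r+\delta-1$. We call a triple $(r,\delta,\ell)$ *realizable* over $\mathbb F_q$ if, for all $1\le t<m\le\ell$, there is an optimal $(r,\delta)$-LRC with parameters

$$[\,m\nu,\ tr+1,\ (m-t)\nu\,]_q.\tag{2}$$

Tamo and Barg [3] took the fibres of a polynomial as repair groups, and Barg, Tamo and Vlăduţ [4] carried the idea over to curves. For $\delta=2$, Li, Ma and Xing [5] and Ma and Xing [6] obtained optimal codes of length near $q+2\sqrt q$ from automorphisms of elliptic curves. Huang and Zhao [7] treated genus two.

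Gao, Shi and Fang [8] extended these constructions to $\delta\ge3$. Their three central theorems are the following. Here $N(E)$ counts the rational places of $E/\mathbb F_q$, and the other notation is recalled in Section II.

- **[8, Theorem III.1].** Let $E$ be elliptic with $N(E)$ odd, and let $H$ be a subgroup of its rational places of order $h\ge3$. Then $(2h-2,3,\ell)$ and $(2,2h-1,\ell)$ are realizable with $\ell=\frac{N(E)-h}{2h}-1$.

- **[8, Theorem III.2].** Let $E$ be elliptic and let $H$ be a subgroup of order $h$. Let $A\le\operatorname{Aut}(E,O)$ have order $a>1$, preserve $H$, and not contain $-1$. Then $(ah-2,3,\ell)$ and $(2,ah-1,\ell)$ are realizable with
$$\ell=\Big\lceil\tfrac{N(E)-(ah+3h)/2}{ah}\Big\rceil\ \text{ if }aN(E)\text{ is odd},\qquad \ell=2\Big\lceil\tfrac{N(E)-2ah-2h}{2ah}\Big\rceil\ \text{ otherwise}.\tag{3}$$

- **[8, Theorem IV.1].** Let $q$ be odd and let $E$ be the genus-two field $y^2=f(x)$ with $\deg f=5$. Let $G\le\operatorname{Aut}(E/\mathbb F_q)$ satisfy $\iota\notin G$, $|G|\ge5$ and $|G|\nmid N(E)$. Then $(|G|-2,3,\ell)$ is realizable with $\ell=2\big\lceil\frac{N(E)-4|G|-2}{2|G|}\big\rceil-1$.

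Their other construction theorems [8, Theorems IV.2, V.1, V.2] use Reed–Solomon local codes on curves $y^M=f(x)$. The same method appears in the work of Munuera, Tenório and Torres [9].

Among later papers, Huang and Zhao [10] give another choice of the local functions on elliptic curves, and Liu *et al.* [11] use fibres of arbitrary rational functions on the line. Both concern $\delta=2$. Ma, Qi and Wang [12] generalize part of [8, Section V] to Kummer curves. We know of no other proof of the three theorems above.

### B. Our Motivations and Contributions

The proofs in [8] construct a special basis of local functions and establish its independence by comparing valuations. This is done separately in genus one and genus two. The elliptic repair groups are then counted in three separate cases, and the genus-two argument uses the uniqueness of reduced divisors. We replace these steps as follows.

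- **One repair group gives the dimension.** Locality already says that a nonzero local function cannot vanish on a repair group. This implies the required independence in every genus, without choosing a basis (Proposition III.1).

- **Elliptic repair groups are counted modulo $H$.** In [8, Theorem III.2] one necessarily has $a=3$. The usable repair groups then come from the free orbits of a cyclic group of order six. One count replaces both ramification estimates and the distinction by parity (Theorem III.2).

- **Hyperelliptic locality follows from a degree bound.** A failure of locality would produce a function of degree at most $g$ whose poles are not stable under the involution, and no such function exists (Proposition IV.1).

Table I compares the results, with $\mu=N(E)/h$. No lemma of [8] is used.

**Table I. Comparison with [8]**

| Theorem of [8] | Proved in | Value of $\ell$ obtained | Additional gain |
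|---|---|---|---|
| III.1 | Theorem III.1 | same | cases with $r\ge3$ and $\delta\ge4$ |
| III.2 | Theorem III.2 | $2\lfloor(\mu-1)/6\rfloor$, never smaller | a single formula |
| IV.1 | Theorem IV.1 | larger by one | any genus $g\ge2$, no divisibility hypothesis |
| IV.2, V.1, V.2 | Theorem V.1 | same | none |

Several ingredients are borrowed. The shape of the evaluation space comes from [3]–[6]. Restriction to fibres is used to compute dimensions on the line, for example in [11]. From [8] we take the subset-sum criterion, the choices of the divisor $R$ in Section III, the idea of adjoining the involution to the group, and the curves of Section V. Controlling subset sums by cosets is also a familiar device for MDS elliptic codes; see, e.g., [13].

### C. Organization of This Paper

Section II lists the standard facts that we need. Section III contains the framework and the elliptic constructions. Sections IV and V treat hyperelliptic and superelliptic function fields, and Section VI gives concluding remarks.

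## II. Preliminaries

### A. Function Fields and Their Quotients

Let $E/\mathbb F_q$ be a function field of genus $g$ with full constant field $\mathbb F_q$. We identify a finite set of places with the sum of its members. Riemann's inequality [14, Theorem 1.4.17] states that $\dim\mathcal L(D)\ge\deg D+1-g$.

Principal divisors have degree zero. Hence a nonzero $w\in\mathcal L(D)$ has at most $\deg D$ rational zeros outside the support of $D$. If it has a set $S$ of exactly that many, then $(w)=S-D$.

Let $z\in E$ have pole divisor $Z$ of degree $\nu$. A *block* of $z$ is a set $B$ of $\nu$ rational places at which $z$ takes a common value $c\in\mathbb F_q$. Then $(z-c)=B-Z$. In particular, $B\sim Z$, and distinct blocks are disjoint.

Let $G\le\operatorname{Aut}(E/\mathbb F_q)$ be finite. An orbit of rational places is *free* if it has $|G|$ elements. If the fixed field $E^G$ has genus $g'$, the Hurwitz formula reads

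$$2g-2=|G|(2g'-2)+\Delta,\qquad\Delta=\sum_Pd_P\deg P.\tag{4}$$

Here $d_P\ge e_P-1$, where $e_P$ is the ramification index, and $d_P=0$ when $e_P=1$. For a rational place $P$, the index $e_P$ is the order of its stabilizer [14, Chapter 3].

**Lemma II.1.** *Let $g\ge1$.*

*(i) At most $2g-2+2|G|$ rational places lie outside the free orbits.*

*(ii) Suppose that $|G|>4g-4$. If $g=1$, suppose also that some rational place has a nontrivial stabilizer. Then for every rational place $P_0$ there is $z\in E^G$ with pole divisor $\sum_{\sigma\in G}\sigma(P_0)$. Every free orbit not containing $P_0$ is a block of $z$.*

*Proof.* (i) Each such place contributes at least $1$ to $\Delta$, and $g'\ge0$.

(ii) Suppose that $g'\ge1$. Then $\Delta\le2g-2<|G|/2$. A ramified place and its conjugates would contribute at least $|G|/2$ to $\Delta$, so no place is ramified. For $g=1$ this contradicts the hypothesis. For $g\ge2$ it gives $g-1=|G|(g'-1)$, which contradicts $|G|>4g-4$.

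Thus $g'=0$, and $E^G$ has a function $z$ whose only pole is a simple one at the place below $P_0$. In $E$ it has the stated pole divisor, and it is constant on orbits. ∎

### B. Elliptic Function Fields

The rational places of an elliptic function field form an abelian group $\Gamma$ with zero $O$. We use the following facts from [15, Chapter III].

- Two sums of equally many rational places are linearly equivalent if and only if they have the same sum in $\Gamma$.
- The endomorphism ring has no zero divisors. Degrees are multiplicative, multiplication by $n$ has degree $n^2$, and the kernel of a nonzero endomorphism $\varphi$ has at most $\deg\varphi$ elements.
- The group $\operatorname{Aut}(E,O)$ of automorphisms fixing $O$ consists of invertible endomorphisms, and its order divides $24$.

If $A\le\operatorname{Aut}(E,O)$ preserves a subgroup $H\le\Gamma$, the maps $P\mapsto\alpha(P)\oplus Q$ with $\alpha\in A$ and $Q\in H$ form a group $T_HA$ of order $|A||H|$. Its orbits are the preimages of the $A$-orbits in $\Gamma/H$. We write $\Gamma/H$ additively.

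### C. Hyperelliptic Function Fields

Let $q$ be odd, and let $E$ be given by $y^2=f(x)$ with $f$ square-free of degree $2g+1\ge5$. The involution $\iota:(x,y)\mapsto(x,-y)$ fixes the unique pole $P_\infty$ of $x$.

By [14, Proposition 6.2.4], every function whose pole divisor has degree at most $g$ lies in $\mathbb F_q(x)$. Hence every automorphism preserves $\mathbb F_q(x)$ and commutes with $\iota$.

### D. Superelliptic Function Fields

Let $E$ be given by $y^M=f(x)$, where $f$ is separable of degree $N$, $M,N\ge2$, and $\gcd(M,Nq)=1$. Then $g=(M-1)(N-1)/2$. The functions $x$ and $y$ have a single pole $P_\infty$, of orders $M$ and $N$ respectively [14, Proposition 6.3.1]. The affine curve is smooth, so its rational points are the other rational places.

Let $\bar q$ be a prime power. The following curves are maximal over $\mathbb F_{\bar q^2}$ (see [14, Example 6.4.2] and [16, Theorem 6]):

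$$y^M=x^{\bar q}+x\quad(M\mid\bar q+1),\qquad\qquad y^2=x^{2g+1}+1\quad(\bar q\text{ odd},\ 2g+1\mid\bar q+1).\tag{5}$$

Their Frobenius eigenvalues all equal $-\bar q$. Over $\mathbb F_q$ with $q=\bar q^{2s}$ they therefore have $q-(-1)^s2g\sqrt q$ affine points.

For even $s$ we use quadratic twists. We replace $y^2=f(x)$ by $y^2=\gamma f(x)$ with $\gamma$ a nonsquare. We replace $y^3=x^2+x$ by $y^3=x^2+x+\eta$ with $\eta\notin\{\alpha^2+\alpha:\alpha\in\mathbb F_q\}$. A curve and its twist have $2q$ affine points together, so these twists have $q+2g\sqrt q$.

## III. Constructions of Optimal $(r,\delta)$-LRCs via Elliptic Function Fields

### A. A General Framework

The first proposition holds in any genus and involves no automorphisms.

**Proposition III.1.** *Let $z\in E$ have pole divisor $Z$ of degree $\nu=r+\delta-1$, and let $B_1,\dots,B_\ell$ be distinct blocks of $z$. Let $W\subseteq\mathcal L(Z)$ be a subspace with $1\in W$ and $\dim W\ge r$. Assume that*

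$$\text{no nonzero }w\in W\text{ has }r\text{ zeros in any one }B_i.\tag{6}$$

*For $1\le t<m\le\ell$, evaluating*

$$V=W+Wz+\dots+Wz^{t-1}+\mathbb F_qz^t$$

*on $B_1\cup\dots\cup B_m$ gives an optimal $(r,\delta)$-LRC with parameters (2). Thus $(r,\delta,\ell)$ is realizable.*

*Proof.* By (6), $W$ embeds in $\mathbb F_q^r$, so $\dim W=r$. Since $1\in W$, subtracting a constant from $z$ does not change $V$. We may therefore assume that $z$ vanishes on $B_1$.

Suppose that $\sum_jw_jz^j=0$ with $w_j\in W$ not all zero. Divide by the lowest power of $z$ that occurs and evaluate on $B_1$. The first nonzero $w_j$ then vanishes on $B_1$, contrary to (6). Hence $\dim V=tr+1$.

As $V\subseteq\mathcal L(tZ)$, a nonzero member of $V$ vanishes at no more than $t\nu$ evaluation places. So $k=tr+1$ and $d\ge(m-t)\nu$.

On each block, a member of $V$ agrees with a member of $W$. By (6), this restriction is zero or has weight at least $\nu-(r-1)=\delta$. The code is thus an $(r,\delta)$-LRC, and (1) gives $d\le(m-t)\nu$. ∎

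**Remark III.1.** Suppose only that $W\subseteq\mathcal L(Z+eP)$, where $P$ is a rational pole of $z$ and $0\le e<\nu$. Then $V\subseteq\mathcal L(tZ+eP)$. The same proof gives an $(r,\delta)$-LRC of length $m\nu$ and dimension $tr+1$ with $d\ge(m-t)\nu-e$.

For the rest of this section, $E$ is elliptic.

**Proposition III.2.** *Let $z$, $Z$ and $B_1,\dots,B_\ell$ be as above. Let $\rho\in\{r,\delta-1\}$, and let $R\le Z$ be a sum of $\rho$ rational places. If no $\rho$-subset of any $B_i$ has the same sum in $\Gamma$ as $R$, then $(r,\delta,\ell)$ is realizable.*

*Proof.* Put $D=R$ if $\rho=r$, and $D=Z-R$ otherwise. Then $0\le D\le Z$ and $\deg D=r$. So $W=\mathcal L(D)$ contains $1$, lies in $\mathcal L(Z)$, and has dimension at least $r$.

If a nonzero $w\in W$ vanishes on an $r$-subset $S\subseteq B_i$, then $S\sim D$. In the first case this says $S\sim R$. In the second it gives $B_i-S\sim Z-D=R$. Both are excluded by the hypothesis, so (6) holds. ∎

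**Remark III.2.** The criterion is exact: if $S\sim D$, a function with divisor $S-D$ violates (6). When $z$ generates the fixed field of $T_HA$, we recover the codes and the criterion of [8, Propositions III.1 and III.2]. Their functions $w_0,\dots,w_{r-1}$ form one particular basis of $\mathcal L(D)$.

### B. Construction I: Repair Groups of Size $2h$

**Theorem III.1.** *Let $H\le\Gamma$ have order $h$ and index $\mu$. Let $r+\delta-1=2h$ and $\rho=\min\{r,\delta-1\}\ge2$, and assume that $\gcd(\mu,\rho!)=1$. Then $(r,\delta,\ell)$ is realizable with*

$$\ell=\frac{\mu-1}{2}-\Big\lceil\frac\rho2\Big\rceil.$$

*The case $\rho=2$ contains [8, Theorem III.1].*

*Proof.* We may assume that $\mu>1$. Multiplication by each of $1,\dots,\rho$ is bijective on $\Gamma/H$. For $u\ne0$ in $\Gamma/H$, let $B_u\subseteq\Gamma$ be the preimage of $\{u,-u\}$. Since $\mu$ is odd, these are $(\mu-1)/2$ free orbits of $T_H\langle-1\rangle$.

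Fix $v\ne0$. As $-1$ fixes $O$, Lemma II.1 gives a function with pole divisor $B_v$ for which every other $B_u$ is a block. Since $\rho\le h$, we can take for $R$ a set of $\rho$ places in the coset $v$.

Modulo $H$, the sum of $R$ is $\rho v\ne0$. The sum of a $\rho$-subset of $B_u$ is $\pm ju$ with $0\le j\le\rho$ and $j\equiv\rho\pmod2$. Equality of the sums requires $j>0$ and $ju=\pm\rho v$. Each of the $\lceil\rho/2\rceil$ possible values of $j$ determines one orbit $B_u$, and $j=\rho$ gives $B_v$ itself. Discard these orbits and apply Proposition III.2 to the rest. ∎

**Example III.1.** Over $\mathbb F_{4096}$, the twist $y^3=x^2+x+\eta$ of Section II-D has $4225$ rational places. Take $h=5$, so that $\mu=845$. The choices $\rho=3,4$ give optimal $(7,4)$-, $(3,8)$-, $(6,5)$- and $(4,7)$-LRCs of length $4200$.

### C. Construction II: Repair Groups of Size $3h$

**Theorem III.2.** *Let $H\le\Gamma$ have order $h$ and index $\mu$. Let $A\le\operatorname{Aut}(E,O)$ be nontrivial, preserve $H$, and not contain $-1$. Then $|A|=3$, and both $(3h-2,3,\ell)$ and $(2,3h-1,\ell)$ are realizable with*

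$$\ell=2\Big\lfloor\frac{\mu-1}{6}\Big\rfloor.$$

*This is at least the value (3), so [8, Theorem III.2] follows.*

*Proof.* If $\alpha^2=1$, then $(\alpha-1)(\alpha+1)=0$ and so $\alpha=\pm1$. Thus $|A|$ is an odd divisor of $24$, and $A=\langle\omega\rangle$ has order $3$. From $\omega^2+\omega+1=0$ we get $(1-\omega)^2=-3\omega$, so $1-\omega$ has degree $3$.

Apply Lemma II.1 to $T_HA$ with $P_0=O$. The pole divisor is $3\sum_{Q\in H}Q$, so we may take $R=O+O$. By Proposition III.2 with $\rho=2$, it suffices to find $\ell$ blocks in which no two places have sum $O$.

The cyclic group $\langle-\omega\rangle$ of order six acts on $\Gamma/H$. An orbit of size six is the union of two $A$-orbits, $\{u,\omega u,\omega^2u\}$ and its negative. Neither contains an element together with its negative, so their preimages are two blocks of the required kind.

Let $b$ be the number of elements of $\Gamma/H$ in smaller orbits. Each is fixed by $\omega$ or by $-1$, and so is killed by $\varphi=1-\omega$ or by $\varphi=2$. An endomorphism of a finite abelian group has kernel and cokernel of equal size. Therefore

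$$\big|\ker(\varphi|_{\Gamma/H})\big|=[\Gamma:\varphi\Gamma+H]\le[\Gamma:\varphi\Gamma]=\big|\ker(\varphi|_\Gamma)\big|\le\deg\varphi.$$

Both kernels contain $0$, so $1\le b\le3+4-1=6$. Since $6$ divides $\mu-b$, we obtain $\ell=(\mu-b)/3=2\lfloor(\mu-1)/6\rfloor$ blocks.

For $a=3$, the two values in (3) are $\lceil(\mu-3)/3\rceil$ and $2\lceil(\mu-8)/6\rceil$. If $N(E)$ is odd, then $b\le3$, so $\ell$ is at least the first. In all cases $\ell/2$ is an integer not less than $(\mu-6)/6$, so $\ell$ is at least the second. ∎

## IV. Constructions of Optimal $(r,g+1)$-LRCs via Hyperelliptic Function Fields

Let $E$, $\iota$ and $P_\infty$ be as in Section II-C.

### A. A Framework in Arbitrary Genus

**Proposition IV.1.** *Let $z\in E$ have pole divisor $Z\ge P_\infty$ of degree $\nu>g$. Suppose that $z$ has $\ell$ blocks, none of which contains two distinct places exchanged by $\iota$. Then $(\nu-g,g+1,\ell)$ is realizable.*

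*Proof.* Put $r=\nu-g$ and $W=\mathcal L(Z-P_\infty)$. Then $1\in W\subseteq\mathcal L(Z)$ and $\dim W\ge r$.

Suppose that a nonzero $w\in W$ vanishes at $r$ places of one of the given blocks, on which $z=c$. Let $T$ be the other $g$ places of that block. The function $\phi=w/(z-c)$ satisfies $(\phi)\ge P_\infty-T$. It is therefore nonconstant, with at most $g$ poles, all simple and all in $T$. By Section II-C, $\phi\in\mathbb F_q(x)$.

Let $P$ be a pole of $\phi$. Then $\iota(P)$ is also a pole. Since the pole at $P$ is simple, $P$ is unramified over $\mathbb F_q(x)$, and so $\iota(P)\ne P$. This contradicts the hypothesis. Hence (6) holds, and Proposition III.1 applies. ∎

For $g=2$, the two hypotheses correspond to conditions (C1) and (C2) of [8, Proposition IV.1].

### B. Construction via Automorphism Groups

**Theorem IV.1.** *Let $G\le\operatorname{Aut}(E/\mathbb F_q)$ have order $\nu>4g-4$, with $\iota\notin G$. Then $(\nu-g,g+1,\ell)$ is realizable with*

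$$\ell=2\Big\lceil\frac{N(E)-4\nu-2g+2}{2\nu}\Big\rceil.$$

*The case $g=2$ contains [8, Theorem IV.1].*

*Proof.* By Lemma II.1(i), the group $G\times\langle\iota\rangle$ has at least $\ell/2$ free orbits. Each is a disjoint union $B\cup\iota(B)$ of two free $G$-orbits. None contains $P_\infty$, which is fixed by $\iota$.

Apply Lemma II.1(ii) to $G$ with $P_0=P_\infty$. We obtain a function with a pole at $P_\infty$ and at least $\ell$ blocks, each disjoint from its image under $\iota$. Proposition IV.1 completes the proof. ∎

**Example IV.1.** Let $q=7^{2s}$ with $s$ odd. The curve $y^2=x^7+x$ has genus $3$ and $q+6\sqrt q+1$ rational places. The maps $(x,y)\mapsto(\alpha x+\beta,\alpha^2y)$ with $\alpha^3=1$ and $\beta^7+\beta=0$ form a group of order $21$. This gives optimal $(18,4)$-LRCs of length $42\lceil(q+6\sqrt q-87)/42\rceil$.

## V. Constructions of Optimal $(r,\delta)$-LRCs via Superelliptic Curves

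For completeness, we derive the remaining construction theorems of [8] from Proposition III.1. The curves and point counts are those of [8], and the local spaces are those of [8], [9], [12]. We keep the notation of Section II-D.

**Proposition V.1.** *Let $(z,w)$ be $(y,x)$ or $(x,y)$, with pole orders $\nu$ and $\nu'$ respectively. Suppose that $z$ has $\ell$ blocks, that $1\le r<\nu$, and that $(r-1)\nu'\le\nu$. Then $(r,\nu+1-r,\ell)$ is realizable.*

*Proof.* The space $W=\langle1,w,\dots,w^{r-1}\rangle$ lies in $\mathcal L(\nu P_\infty)$. An affine point is determined by its two coordinates, so $w$ is injective on each block. This gives (6). ∎

**Theorem V.1.** *Let $\bar q$ be a prime power. The triple $(r,\nu+1-r,\ell)$ is realizable over $\mathbb F_q$ in each of the following cases.*

*(i) Let $q=\bar q^s$, let $c$ be a proper divisor of $s$, and let $M>1$ divide $(q-1)/(\bar q-1)$. Put $N=\bar q^{s-c}$ and $\kappa=\gcd(M(\bar q^c-1),q-1)$.*

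- *If $M<N$, take $\nu=N$, $\ell=\kappa+1$ and $2\le r\le\lfloor(N-1)/M\rfloor+1$.*
- *If $M>N$, take $\nu=M$, $\ell=\kappa N/M$ and $2\le r\le\lfloor(M-1)/N\rfloor+1$.*

*(ii) Let $q=\bar q^{2s}$, let $M>1$ be a proper divisor of $\bar q+1$, and suppose that $s$ is odd or $M=2$. Take $\nu=\bar q$, $\ell=\big(q+(M-1)(\bar q-1)\sqrt q\big)/\bar q$ and $2\le r\le(\bar q+1)/M$.*

*(iii) Let $q=\bar q^{2s}$, and suppose that $s$ is odd or $\bar q=2$. Take $\nu=\bar q+1$, $\ell=\big\lfloor\big(q+\bar q(\bar q-1)\sqrt q\big)/\nu\big\rfloor$ and $r=2$.*

*(iv) Let $q=\bar q^{2s}$ with $\bar q$ odd, and let $g\ge2$ satisfy $2g+1\mid\bar q+1$. Take $\nu=2g+1$, $\ell=\lfloor(q+2g\sqrt q)/\nu\rfloor$ and $2\le r\le g+1$.*

*Moreover, consider case (iv), or case (ii) with $M=2$ and $\bar q=2g+1$. For $g+2\le r\le2g$ and $1\le t<m\le\ell$, there is an $(r,\nu+1-r)$-LRC of length $m\nu$ and dimension $tr+1$ with $d\ge(m-t)\nu-(2r-2g-3)$.*

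*Proof.* On the curves chosen below, the ranges in (i)–(iv) satisfy the inequalities of Proposition V.1. It remains to count blocks.

(i) Use $y^M=\operatorname{Tr}_{q/\bar q^c}(x)$. The trace maps $\mathbb F_q$ onto $\mathbb F_{\bar q^c}$ with fibres of size $N$, and exactly $\kappa$ nonzero $\beta\in\mathbb F_q$ satisfy $\beta^M\in\mathbb F_{\bar q^c}$. So $y$ has $\kappa+1$ blocks. Since $M\mid q-1$, the $\kappa N$ affine points with $y\ne0$ form $\kappa N/M$ blocks of $x$.

For (ii)–(iv), use the curves (5), twisted when $s$ is even. Each has $q+2g\sqrt q$ affine points, where $g$ is its genus.

(ii) Use the first curve. The additive polynomial $x^{\bar q}+x$ has $\bar q$ roots in $\mathbb F_q$, so the affine points are partitioned into blocks of $y$.

(iii) Use the first curve with $M=\bar q+1$. Since $\nu\mid q-1$, the affine points with $y\ne0$ are partitioned into blocks of $x$. At most $\bar q<\nu$ affine points remain.

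(iv) Use the second curve. Since $\nu\mid q-1$, the affine points with $x\ne0$ are partitioned into blocks of $y$. At most $2<\nu$ affine points remain.

For the last assertion, take $z=y$ and $W=\langle1,x,\dots,x^{r-1}\rangle$. Apply Remark III.1 with $e=2(r-1)-\nu=2r-2g-3$. ∎

**Remark V.1.** Put $M=(q-1)/(b(\bar q-1))$ in (i). Then $\kappa=\frac{q-1}{b}\gcd\big(b,\frac{\bar q^c-1}{\bar q-1}\big)$, and we obtain [8, Theorem V.1]. Parts (ii) and (iii), with $b=(\bar q+1)/M$, give [8, Theorem V.2]. Part (ii) with $M=2$, part (iv) and the last assertion give [8, Theorem IV.2], with $g'=g+1-r$.

## VI. Concluding Remarks

All six construction theorems of [8] follow from Proposition III.1, in which the condition that gives locality also gives the dimension. The explicit corollaries in [8] are obtained by inserting particular curves and groups into these theorems, so they hold with the values of $\ell$ proved here.

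Theorems III.1 and IV.1 also partly answer the first two questions at the end of [8], which ask for elliptic constructions with $\delta\ge4$ and for a framework in higher genus. Two problems remain.

- Determine how many blocks must be discarded in Theorem III.1 when $\mu$ and $\rho!$ are not coprime.
- Find an analogue of Theorem IV.1 with $\delta>g+1$. The divisor $Z-P_\infty$ would then have to be replaced by one of smaller degree, and excluding conjugate pairs no longer visibly implies (6).

## References

[1] P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, "On the locality of codeword symbols," *IEEE Trans. Inf. Theory*, vol. 58, no. 11, 2012.

[2] N. Prakash, G. M. Kamath, V. Lalitha, and P. V. Kumar, "Optimal linear codes with a local-error-correction property," in *Proc. IEEE Int. Symp. Inf. Theory*, 2012.

[3] I. Tamo and A. Barg, "A family of optimal locally recoverable codes," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014.

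[4] A. Barg, I. Tamo, and S. Vlăduţ, "Locally recoverable codes on algebraic curves," *IEEE Trans. Inf. Theory*, vol. 63, no. 8, 2017.

[5] X. Li, L. Ma, and C. Xing, "Optimal locally repairable codes via elliptic curves," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019.

[6] L. Ma and C. Xing, "The group structures of automorphism groups of elliptic curves over finite fields and their applications to optimal locally repairable codes," *J. Combin. Theory Ser. A*, vol. 193, 2023.

[7] J. Huang and C.-A. Zhao, "Optimal and almost optimal locally repairable codes from hyperelliptic curves," arXiv:2502.12493, 2025.

[8] Y. Gao, H. Shi, and W. Fang, "New constructions of optimal $(r,\delta)$-LRCs via algebraic function fields," arXiv:2509.00302, 2025.

[9] C. Munuera, W. Tenório, and F. Torres, "Locally recoverable codes from algebraic curves with separated variables," arXiv:1806.02681, 2018.

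[10] J. Huang and C.-A. Zhao, "Locally repairable codes with availability via elliptic function fields," arXiv:2605.06182, 2026.

[11] H. Liu, S. Mesnager, C. Tang, and X. Zheng, "Beyond polynomials: Optimal locally recoverable codes from good rational functions," arXiv:2605.11465, 2026.

[12] L. Ma, Y. Qi, and Y. Wang, "Optimal $(r,\delta)$-locally repairable codes of quadratic length from Kummer extensions," arXiv:2612.03075, 2026.

[13] A. Marques, "Linear complementary pairs of MDS codes from elliptic curves," arXiv:2610.29835, 2026.

[14] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed. Springer, 2009.

[15] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed. Springer, 2009.

[16] S. Tafazolian, "A note on certain maximal hyperelliptic curves," *Finite Fields Appl.*, vol. 18, 2012.
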